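\documentclass[aps,pre,amsmath,amssymb]{revtex4}

\newcommand{\iu}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Exact discrete transparent boundary conditions for the nonlocal nonlinear Schr\"odinger equation:\\ A convergent scheme with no numerical reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive nonlinear transparent boundary conditions under which a fully discrete scheme for the PT-symmetric nonlocal nonlinear Schr\"odinger equation gives exactly the same values on a finite interval as on the infinite lattice.
For smooth solutions of any amplitude, we prove second-order convergence to the solution on the whole line, with a constant independent of the interval.
Computing $N$ time steps on $2J+1$ nodes takes $O(JN+N\log^2N)$ operations.
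The results also hold for the local cubic equation.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Many problems of optics, acoustics and quantum transport concern waves in an unbounded medium, of which a computation can hold only a finite part.
Whatever is reflected at the edges of this part returns to the region of interest.
In a nonlinear medium it then interacts with the solution and cannot be subtracted afterwards.

\textit{Transparent boundary conditions (TBCs)} are designed to remove this effect; see the review \cite{Review}.
For the linear Schr\"odinger equation they are known for the differential equation, for the lattice with continuous time \cite{Lattice}, and for the fully discrete Crank--Nicolson scheme \cite{Arnold,EA}.
Only in the last case is the computed solution free of reflection, because discretizing a boundary condition creates a mismatch with the interior scheme.
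For nonlinear Schr\"odinger equations most conditions are approximate from the start \cite{ABD,Szeftel,ZE}.
The integrable cubic equation is an exception.
Boutet de Monvel, Fokas and Shepelsky \cite{BFS} described its Dirichlet-to-Neumann map by a nonlinear system for Gelfand--Levitan--Marchenko kernels.
Zheng \cite{Zheng} used this map as an exact continuous TBC, which must then be discretized.
Xia and Fokas \cite{XF} studied the elimination of unknown boundary values for the Ablowitz--Ladik lattice with continuous time.

The \textit{nonlocal nonlinear Schr\"odinger (NNLS) equation} of Ablowitz and Musslimani \cite{AM2013},
\begin{equation}\label{nnls}
 \iu\partial_tq(x,t)+\partial_x^2q(x,t)+2q^2(x,t)\,q^*(-x,t)=0,
\end{equation}
models media with a self-induced PT-symmetric potential.
Akramov, Yusupov, Ehrhardt, Susanto and Matrasulov \cite{Source} obtained first- and second-order approximate TBCs for it by the potential approach of Ref.~\cite{ABD}.
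They combined them with the midpoint scheme \cite{Duran}, observed small reflections in simulations, and later applied them to networks \cite{Networks}.
These conditions are truncations of a formal symbol expansion, and no error bound is given for them.

In this paper we construct TBCs for Eq.~\eqref{nnls} that are \textit{exact at the fully discrete level}, so that the error caused by the boundaries is zero.
Each exterior half-line is replaced by two pairs of polynomials, updated by a two-term recurrence.
We prove that the resulting method converges to the whole-line solution with error $O(h^2+\tau^2)$, where $h$ and $\tau$ are the steps in space and time.
Neither small amplitudes nor a large interval are needed, and the cost is almost linear in the number of time steps.
We know of no earlier convergence proof for TBCs for Eq.~\eqref{nnls}.
Nor do we know of an exact TBC for a fully discrete scheme of Crank--Nicolson type for the local cubic equation, which our results also cover.

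The interior scheme is of the integrable type introduced by Ablowitz and Ladik \cite{AL,TA}; the PT-symmetric version of their lattice appears in Ref.~\cite{AM2014}.
Factorizing such schemes into B\"acklund transformations is due to Suris \cite{Suris}; see also Refs.~\cite{Tsuchida,Zullo}.
That the Weyl function of a half-line evolves by linear fractional transformations is also a known principle \cite{Sakhnovich}, and Schur's algorithm was used to solve the Ablowitz--Ladik equation in Ref.~\cite{BG}.
Our contributions are the finite boundary recurrence, its exactness, the error estimate and the operation count.

Section~II presents the scheme on the infinite lattice.
The TBCs are derived in Section~III, and convergence is proved in Section~IV.
Section~V treats their fast evaluation, and Section~VI concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Integrable discretization of the nonlocal nonlinear Schr\"odinger equation}

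Equation~\eqref{nnls} is the reduction $r(x,t)=q^*(-x,t)$ of the system
\begin{equation}\label{akns}
 \partial_tq=\iu(\partial_x^2q+2q^2r),\qquad \partial_tr=-\iu(\partial_x^2r+2r^2q).
\end{equation}
The choices $r=-q^*(-x,t)$ and $r=\pm q^*(x,t)$ give the opposite sign of the nonlinearity and the two local cubic equations.
We treat all four cases together.
Let $x_j=jh$ and $t_n=n\tau$, and assume throughout that
\begin{equation}\label{mesh}
 h^2\le\tau .
\end{equation}
This is a lower bound on the time step, and it allows the natural choice $\tau=h\le1$.

For a sequence $z_j=\frac1{2\pi}\int_{-\pi/h}^{\pi/h}e^{\iu\xi x_j}\hat z(\xi)\,d\xi$ and $s\ge0$ we use the Wiener norm
\begin{equation*}
 \|z\|_s=\frac1{2\pi}\int_{-\pi/h}^{\pi/h}(1+|\xi|)^s|\hat z(\xi)|\,d\xi .
\end{equation*}
If it is finite, then $z_j\to0$ as $|j|\to\infty$ and $\sup_j|z_j|\le\|z\|_0$.
Moreover $\|yz\|_s\le\|y\|_s\|z\|_s$.
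Constants are adjoined by setting $\|c+z\|_s=|c|+\|z\|_s$.
The shift $(Ez)_j=z_{j+1}$ and the reflection $(Mz)_j=z_{-j}$ are isometries.
With $D^2=(E-2+E^{-1})/h^2$ we have $\|(E-1)z\|_s\le h\|z\|_{s+1}$ and $\|D^2z\|_s\le\|z\|_{s+2}$.
By Poisson summation, the samples of $\varphi\in H^{s+1}(\mathbb R)$ have norm $\|\cdot\|_s$ at most $C\|\varphi\|_{H^{s+1}}$, uniformly in $h$.
For a pair of sequences $U=(q,r)$ we put $\|U\|_s=\max(\|q\|_s,\|r\|_s)$ and
\begin{equation*}
 Q_j=hq_j,\qquad R_j=-hr_j .
\end{equation*}

Let $\alpha$ be the root in the unit disc of the first equation below, and define $\gamma$ and $\kappa$ by the other two:
\begin{equation}\label{alpha}
 \frac{\alpha}{(1-\alpha)^2}=\mu:=\frac{\iu\tau}{2h^2},\qquad
 \gamma=\frac{1-\alpha}{1-\alpha^*},\qquad \kappa=1-|\alpha|^2 .
\end{equation}
Writing $\alpha=e^{-\lambda+\iu\theta}$ gives $\cosh\lambda\cos\theta=1$ and $\sinh\lambda\sin\theta=h^2/\tau$, hence $\sinh^2\lambda=(h^2/\tau)\cosh\lambda$.
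Thus $\sinh\lambda\ge h/\sqrt\tau$, and $\cosh\lambda<5/3$ by \eqref{mesh}.
Together with $|1-\alpha|^2=2|\alpha|h^2/\tau$ this yields
\begin{equation}\label{alphabounds}
 \frac13<|\alpha|<1,\qquad \frac{h}{2\sqrt\tau}\le1-|\alpha|\le|1-\alpha|\le\frac{\sqrt2\,h}{\sqrt\tau},\qquad \kappa\le\frac{3h}{\sqrt\tau}.
\end{equation}

The basic operation is a \textit{sweep} $\Lambda:U\mapsto U'$ from right to left:
\begin{subequations}\label{sweep}
\begin{gather}
 u_j=\frac{Q_j+\alpha u_{j+1}}{1+\alpha R_ju_{j+1}},\qquad
 v_j=\frac{R_j+\alpha^*v_{j+1}}{1+\alpha^*Q_jv_{j+1}},\label{riccati}\\
 g_j=\frac{\kappa}{1-u_jv_j},\qquad f_j=g_j+|\alpha|^2=1+g_ju_jv_j,\label{fg}\\
 Q'_j=\frac{\gamma}{\alpha}(g_ju_j-f_jQ_j),\qquad
 R'_j=\frac{\gamma^*}{\alpha^*}(g_jv_j-f_jR_j).\label{update}
\end{gather}
\end{subequations}
Here $u,v$ are the small decaying solutions constructed below.
One time step consists of two half steps, each a sweep followed by a reflection:
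\begin{equation}\label{scheme}
 U^{n+1}=SU^n,\qquad S=M\Lambda M\Lambda .
\end{equation}
Equations~\eqref{sweep} are invariant under the exchange $(Q,u,\alpha,\gamma)\leftrightarrow(R,v,\alpha^*,\gamma^*)$, which we denote by $\sharp$.
Every statement about a sweep has a $\sharp$ counterpart with the same proof.

\textit{Existence and stability.}
Let $\|U\|_s\le K$ and $K^2\tau\le1/64$.
In this section $C$ denotes absolute constants.
The recursion for $u$ can be written as
\begin{equation*}
 u=(1-\alpha E)^{-1}(Q-\alpha R\,u\,Eu),\qquad\text{where}\quad \|(1-\alpha E)^{-1}\|\le2\sqrt\tau/h .
\end{equation*}
The right-hand side maps the ball $\|u\|_s\le4K\sqrt\tau$ into itself, with Lipschitz constant $16K^2\tau\le1/4$.
Its fixed point depends holomorphically on $U$.
It is the only solution with $\|u\|_0\le1/2$, so it does not depend on $s$ or $K$.
From \eqref{alphabounds} and $f-1=g-\kappa$ we obtain
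\begin{equation}\label{small}
 \|u\|_s,\|v\|_s\le4K\sqrt\tau,\qquad
 \|u-(1-\alpha E)^{-1}Q\|_s\le32K^3\tau^{3/2},\qquad
 \|f-1\|_s\le\min\bigl(\tfrac13,\,CK^2h\sqrt\tau\bigr).
\end{equation}
Also $|R_ju_{j+1}|\le4K^2h\sqrt\tau\le h/(16\sqrt\tau)\le1/16$ and $|u_jv_j|\le1/4$.
Hence $f_j$, $g_j$ and all denominators in \eqref{sweep} are nonzero.
Inserting \eqref{small} in $gu-fQ=\kappa u-Q+(f-1)(u-Q)$ and using $h\le\sqrt\tau$ gives
\begin{equation}\label{linpart}
 \Bigl\|q'-\gamma\frac{E-\alpha^*}{1-\alpha E}\,q\Bigr\|_s\le CK^3\tau .
\end{equation}
The linear operator here has a symbol of modulus one, so it is an isometry.
Since $(1-\alpha E)(1-\alpha E^{-1})=(1-\alpha)^2(1-\frac{\iu\tau}2D^2)$, the linear part of $S$ is the Crank--Nicolson step
\begin{equation*}
 S_0(q,r)=\Bigl(\frac{1+\iu\tau D^2/2}{1-\iu\tau D^2/2}\,q,\ \frac{1-\iu\tau D^2/2}{1+\iu\tau D^2/2}\,r\Bigr).
\end{equation*}
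Apply \eqref{linpart} twice, and then Cauchy's estimate to $S-S_0$ on the ball of radius $2K$.
This gives an absolute constant $c_0>0$ such that, for $K^2\tau\le c_0$ and $\|U\|_s,\|V\|_s\le K$, both sweeps are defined and
\begin{equation}\label{stability}
 \|SU\|_s\le2K,\qquad \|SU-S_0U\|_s\le CK^3\tau,\qquad \|SU-SV\|_s\le(1+CK^2\tau)\|U-V\|_s .
\end{equation}

Sweeps also preserve summability.
Indeed, $|u_j|\le2|Q_j|+\vartheta|u_{j+1}|$ with $\vartheta=|\alpha|/(1-h/(16\sqrt\tau))<1$, and $u$ is bounded.
Therefore $\|\Lambda U\|_{\ell^1}\le C_{h,\tau}\|U\|_{\ell^1}$.
We call $U$ \textit{admissible} if $U\in\ell^1$ and $\tau\|U\|_0^2\le c_0$.

\textit{Darboux matrices.}
With a spectral parameter $w$ and $\Gamma=\diag(\gamma,1)$, define
\begin{equation}\label{matrices}
 \cL_j=\begin{pmatrix}w&Q_j\\wR_j&1\end{pmatrix},\qquad
 G_j=\Gamma\begin{pmatrix}f_j-\alpha^*w&-g_ju_j\\-wg_jv_j&f_jw-\alpha\end{pmatrix},\qquad
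 \hat G_j=\Gamma\begin{pmatrix}f_jw-\alpha^*&g_ju_j\\wg_jv_j&f_j-\alpha w\end{pmatrix}.
\end{equation}
We write $\cL'_j$ for the first matrix formed from $U'$.
By \eqref{fg},
\begin{equation}\label{dets}
 \det G_j=\gamma f_j(w-\alpha)(1-\alpha^*w),\qquad \det\hat G_j=\gamma f_j(w-\alpha^*)(1-\alpha w).
\end{equation}
The kernel of $G_j(\alpha)$ is spanned by $(u_j,1)^T$, and that of $G_j(1/\alpha^*)$ by $(1,v_j)^T$.
By \eqref{riccati}, at both points $\cL_j$ maps the kernel of $G_{j+1}$ into that of $G_j$.
The columns of the adjugate $\adj G_{j+1}$ lie in the former kernel, so $G_j\cL_j\adj G_{j+1}$ vanishes at both zeros of $\det G_{j+1}$.
Consequently $G_j\cL_jG_{j+1}^{-1}$ is a polynomial in $w$ of degree at most one.
All three factors are upper triangular at $w=0$ and have lower triangular leading coefficients.
Multiplying these out, we find that the constant and leading coefficients of the product are
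\begin{equation*}
 \begin{pmatrix}0&\gamma(g_ju_j-f_jQ_j)/\alpha\\0&1\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}1&0\\\gamma^*(g_jv_j-f_jR_j)/\alpha^*&0\end{pmatrix}.
\end{equation*}
Comparison with \eqref{update} proves
\begin{equation}\label{darboux}
 \cL'_jG_{j+1}=G_j\cL_j .
\end{equation}
Taking adjugates and using \eqref{dets}, we get $f_{j+1}(\adj\cL'_j)G_j=f_jG_{j+1}\adj\cL_j$.
Now replace $w$ by $1/w$ and conjugate by $\Sigma=\diag(1,-w)$.
Since $w\Sigma\adj\cL_j(1/w)\Sigma^{-1}=\cL_j(w)$ and $w\Sigma G_j(1/w)\Sigma^{-1}=\hat G_j(w)$, the result is
\begin{equation}\label{mirror}
 \cL'_j\,f_j^{-1}\hat G_j=f_{j+1}^{-1}\hat G_{j+1}\,\cL_j .
\end{equation}
Apply \eqref{mirror} to $MU$ and replace $j$ by $-j$.
It follows that the reflected sweep $M\Lambda M$ also satisfies a relation of the form \eqref{darboux}, with the matrices
\begin{equation}\label{GM}
 G_j^M=f_{1-j}^{-1}\hat G_{1-j}\quad\text{formed from }MU.
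\end{equation}

\textit{PT symmetry.}
By inspection of \eqref{sweep}, $\Lambda$ commutes with $U\mapsto-U$ and with $\mathcal C(q,r)=(r^*,q^*)$, and hence so does $S$.
The nonlocal reduction $r_j=q_{-j}^*$ reads $\mathcal CMU=U$, so we need to show that $S$ also commutes with $M$.

For admissible $U$ and $|w|=1$, let $\mathcal T[U]$ be the product over $j\in\mathbb Z$, with $j$ increasing to the right, of
\begin{equation*}
 Z^j\cL_jZ^{-j-1}=\begin{pmatrix}1&w^jQ_j\\w^{-j}R_j&1\end{pmatrix},\qquad Z=\diag(w,1).
\end{equation*}
At both ends of the lattice $G_j$ tends to $G_\infty=\diag(\gamma(1-\alpha^*w),w-\alpha)$.
Iterating \eqref{darboux} over $|j|\le k$ and letting $k\to\infty$ therefore gives $\mathcal T[\Lambda U]=G_\infty\mathcal T[U]G_\infty^{-1}$.
In the same way $M\Lambda M$ conjugates $\mathcal T$ by $\diag(\gamma(w-\alpha^*),1-\alpha w)$.
Diagonal matrices commute, so $\mathcal T[SU]=\mathcal T[MSMU]$.

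The off-diagonal entries of $\mathcal T$ define a holomorphic map from $\ell^1\times\ell^1$ to pairs of absolutely convergent Fourier series.
Its derivative at zero is an isomorphism, so it is injective near zero.
Thus $S(zU)=MSM(zU)$ for small $z\in\mathbb C$.
Both sides are holomorphic in $z$ for $|z|\le1$, whence $SU=MSMU$.
The scheme \eqref{scheme} therefore preserves all four reductions on admissible data.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact transparent boundary conditions for the discrete equation}

We now restrict the computation to $|j|\le J$.
As for the Crank--Nicolson scheme, the speed of propagation is infinite, so no finite enlargement of the interval makes a simple truncation exact.
However, a sweep needs only two numbers from outside, namely $u_{J+1}$ and $v_{J+1}$.
We obtain them from the Jost solutions of the exterior.

Let $\ee=(0,1)^T$.
For $U\in\ell^1$ and $|w|\le1$ set
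\begin{equation*}
 \Psi_j^+=\lim_{k\to\infty}\cL_j\cL_{j+1}\cdots\cL_k\,\ee,\qquad
 \Psi_j^-=\lim_{k\to\infty}\cL_j\cL_{j-1}\cdots\cL_{-k}\,\ee .
\end{equation*}
The limits exist because $\|\cL_j\|\le1+|Q_j|+|R_j|$ and $\cL_k\ee-\ee=(Q_k,0)^T$.
They satisfy
\begin{equation}\label{jost}
 \Psi_j^\pm=\cL_j\Psi_{j\pm1}^\pm,\qquad \Psi_j^\pm\to\ee\quad\text{as }j\to\pm\infty .
\end{equation}
The same bound on $\|\cL_j\|$ shows that a solution tending to zero vanishes identically.
Hence \eqref{jost} determines $\Psi^\pm$ uniquely.
We use this three times, for $U\in\ell^1$ with $\tau\|U\|_0^2\le1/64$.

First, the product $p_j=\prod_{k\ge j}(1+\alpha R_ku_{k+1})$ converges and is nonzero.
By \eqref{riccati}, the vector $p_j(u_j,1)^T$ solves \eqref{jost} at $w=\alpha$.
Thus
\begin{equation}\label{read}
 \Psi_{J+1}^+(\alpha)=p_{J+1}(u_{J+1},1)^T,\qquad p_{J+1}\ne0 .
\end{equation}
Second, by \eqref{darboux}, $G_j\Psi_j^+$ solves the plus recursion for $U'$ and tends to $(w-\alpha)\ee$.
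Third, by \eqref{mirror}, $f_{j+1}^{-1}\hat G_{j+1}\Psi_j^-$ solves the minus recursion for $U'$ and tends to $(1-\alpha w)\ee$.
Therefore
\begin{equation}\label{evolve}
 G_{J+1}\Psi_{J+1}^+[U]=(w-\alpha)\Psi_{J+1}^+[U'],\qquad
 \hat G_{-J}\Psi_{-J-1}^-[U]=f_{-J}(1-\alpha w)\Psi_{-J-1}^-[U'].
\end{equation}
Both $G_{J+1}$ and $\hat G_{-J}$ are known from the interior sweep, so these relations close the problem.

This leads to the following algorithm.
Besides $(Q_j,R_j)$ for $|j|\le J$, it stores four vectors $\psi^\pm(w)$, $\chi^\pm(w)$, each with two polynomial components.
If $U^0$ vanishes for $|j|>J$, all four are initially equal to $\ee$.
More generally, if $U^0$ vanishes for $|j|>J_0>J$, we start from
\begin{equation}\label{init}
 \psi^\pm=\cL_{\pm(J+1)}\cdots\cL_{\pm J_0}\,\ee,
\end{equation}
and from the same products with $Q$ and $R$ exchanged for $\chi^\pm$.
A half step has four parts.
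\begin{enumerate}
\item Impose the \textit{discrete TBCs}
\begin{equation}\label{tbc}
 u_{J+1}=\frac{\psi_1^+(\alpha)}{\psi_2^+(\alpha)},\qquad
 v_{J+1}=\frac{\chi_1^+(\alpha^*)}{\chi_2^+(\alpha^*)} .
\end{equation}
\item Evaluate the explicit formulas \eqref{sweep} for $j=J,J-1,\dots,-J$.
\item Update the boundary polynomials by
\begin{equation}\label{memory}
 \psi^+\leftarrow\frac{G_{J+1}\psi^+}{w-\alpha},\qquad
 \psi^-\leftarrow\hat G_{-J}\psi^-,\qquad
 \chi^+\leftarrow\frac{G_{J+1}^\sharp\chi^+}{w-\alpha^*},\qquad
 \chi^-\leftarrow\hat G_{-J}^\sharp\chi^- .
\end{equation}
\item Reflect the interior values, $j\mapsto-j$, and exchange the labels $+$ and $-$.
\end{enumerate}
Two half steps make one time step.

To prove exactness, suppose that before a half step the interior values agree with the infinite-lattice state $U$.
Suppose also that
\begin{equation}\label{invariant}
 \psi^\pm(w)=c^\pm(w)\,\Psi_{\pm(J+1)}^\pm[U](w),\qquad |w|<1,
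\end{equation}
with scalar polynomials $c^\pm$ that have no zeros in the unit disc, and that the $\sharp$ counterpart holds for $\chi^\pm$.
This is true initially with $c^\pm=1$.
By \eqref{read}, the denominators in \eqref{tbc} are nonzero, and the quotients are the true values of $u_{J+1}$ and $v_{J+1}$.
Part 2 therefore repeats the infinite-lattice sweep on $|j|\le J$.
By \eqref{evolve}, the divisions in \eqref{memory} leave no remainder, and \eqref{invariant} holds for $U'$.
The factor $c^+$ is unchanged, while $c^-$ is multiplied by $f_{-J}(1-\alpha w)$, which has no zero in the disc.
Finally, the reflection exchanges $\Psi_{J+1}^+$ and $\Psi_{-J-1}^-$, as in part 4.
Induction gives the following result.

\begin{theorem}\label{thm:exact}
Let $U^0$ have finite support, and let the infinite-lattice solution $U^n=S^nU^0$ satisfy $\tau\|U^n\|_0^2\le c_0$ for $0\le n<N$.
Then, for every $J\ge1$, the algorithm with the TBCs \eqref{tbc} and \eqref{memory} never divides by zero and returns exactly $U_j^n$ for $|j|\le J$ and $0\le n\le N$.
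If $r_j^0=(q_{-j}^0)^*$, then $r_j^n=(q_{-j}^n)^*$ for all these $n$.
\end{theorem}

The hypothesis restricts the time step and not the amplitude; we verify it in the next section.
The proof also allows $\tau$ to change between time steps.
For $r=0$ we have $S=S_0$, and the algorithm produces the same solution as the linear discrete TBCs of Refs.~\cite{Arnold,EA}.

Taking determinants in \eqref{darboux} gives an exact balance law for each sweep,
\begin{equation*}
 \prod_{|j|\le J}(1+h^2q'_jr'_j)=\frac{f_{-J}}{f_{J+1}}\prod_{|j|\le J}(1+h^2q_jr_j).
\end{equation*}
Thus the lattice version of the norm $\int q(x,t)q^*(-x,t)\,dx$ changes only through boundary fluxes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convergence of the discretization scheme}

By Theorem~\ref{thm:exact} it suffices to estimate the error on the infinite lattice.
A single sweep changes the solution by an amount of order $\sqrt\tau$, so second-order accuracy depends on cancellations.
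We extract them from the determinant of the Darboux matrix of a full step.

Let $\|U\|_3\le K$, and let $\tau$ be small in terms of $K$.
We write $O_s(\varepsilon)$ for a sequence whose norm $\|\cdot\|_s$ is at most $C(K)\varepsilon$.
Put
\begin{equation*}
 (\tilde q,\tilde r)=SU,\qquad \bar q=\frac{q+\tilde q}2,\qquad \bar r=\frac{r+\tilde r}2,\qquad \delta=\tau^3+h^2\tau ,
\end{equation*}
and note that $h\tau^2\le\delta$.
From \eqref{stability} and $\|S_0U-U\|_1\le\tau\|U\|_3$ we have
\begin{equation}\label{rough0}
 \tilde q,\tilde r=O_3(1),\qquad \tilde q-q,\ \tilde r-r=O_1(\tau).
\end{equation}

\textit{The matrix of a full step.}
Let $G_j^M$ be the matrix \eqref{GM} of the reflected sweep applied to $\Lambda U$, and denote the quantities in it by $f^M,g^M,u^M,v^M$.
Define
\begin{equation*}
 W_j=\frac{G_j^MG_j}{w(1-\alpha)^2},\qquad F=\frac f{f^M}.
\end{equation*}
If $\tilde\cL_j$ is formed from $SU$, then \eqref{darboux}, \eqref{dets} and \eqref{alpha} give
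\begin{equation}\label{W}
 \tilde\cL_jW_{j+1}=W_j\cL_j,\qquad \det W=F\bigl[1-\mu^2(w-2+w^{-1})^2\bigr].
\end{equation}
Multiplying out \eqref{matrices} and using $-\gamma^2\alpha^*/(1-\alpha)^2=\mu$, we find
\begin{equation}\label{Wform}
 W=\begin{pmatrix}
 a+\mu(w-1)+\mu F(w^{-1}-1)&\mu h(X_0-w^{-1}X_1)\\
 \mu h(Y_0-wY_1)&d-\mu F(w-1)-\mu(w^{-1}-1)
 \end{pmatrix}.
\end{equation}
Here $X_0,X_1,Y_0,Y_1$ are independent of $w$, and
\begin{equation*}
 a=\frac{\gamma^2(f^M-\alpha^*)(f-\alpha^*)-\gamma g^Mg\,u^Mv}{f^M(1-\alpha)^2},\qquad
 d=\frac{(f^M-\alpha)(f-\alpha)-\gamma g^Mg\,v^Mu}{f^M(1-\alpha)^2}.
\end{equation*}
By \eqref{alphabounds} and \eqref{small}, both sweeps satisfy $(f-1)/(1-\alpha)=O_3(\tau)$, $g/(1-\alpha)=O_3(1)$ and $u,v=O_3(\sqrt\tau)$.
Hence
\begin{equation}\label{rough}
 a=1+O_3(\tau),\qquad d=1+O_3(\tau),\qquad F=1+O_3(\tau).
\end{equation}
In the first identity of \eqref{W}, compare the coefficients of $w^{\pm1}$ in the $(1,2)$ entry and of $w^0,w^2$ in the $(2,1)$ entry.
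This gives
\begin{equation}\label{XY}
 X_0=E^{-1}q+F\,E^{-1}\tilde q,\qquad X_1=\tilde q+Fq,\qquad
 Y_0=E^{-1}r+F\,E^{-1}\tilde r,\qquad Y_1=\tilde r+Fr .
\end{equation}

\textit{Consequences of the determinant.}
The coefficients of $w$ and $w^{-1}$ in the second identity of \eqref{W} read
\begin{equation*}
 d-Fa=-\mu(F-1)^2-\frac{\iu\tau}2X_0Y_1,\qquad
 Fd-a=-\mu(F-1)^2-\frac{\iu\tau}2X_1Y_0 .
\end{equation*}
Their difference and sum are
\begin{align}
 (F-1)(a+d)&=\frac{\iu\tau}2(X_0Y_1-X_1Y_0),\label{diff}\\
 (F+1)(d-a)&=-2\mu(F-1)^2-\frac{\iu\tau}2(X_0Y_1+X_1Y_0).\label{sum}
\end{align}
Up to terms $O_2(\|F-1\|_2)$, the sequences $X_0,X_1,Y_0,Y_1$ equal $2E^{-1}\bar q$, $2\bar q$, $2E^{-1}\bar r$, $2\bar r$.
Thus \eqref{rough} and \eqref{diff} imply $\|F-1\|_2\le C(K)\tau(h+\|F-1\|_2)$, and so
\begin{equation}\label{F}
 F=1+O_2(h\tau).
\end{equation}
In particular $\mu(F-1)^2=O_2(\tau^3)$, and \eqref{sum} becomes
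\begin{equation}\label{dma}
 d-a=-\iu\tau\bigl(\bar r\,E^{-1}\bar q+\bar q\,E^{-1}\bar r\bigr)+O_2(\delta).
\end{equation}

Next let $b$ and $c$ be the $(1,2)$ and $(2,1)$ entries of $W$ at $w=1$.
By \eqref{XY},
\begin{equation*}
 b=-\iu\tau\,\frac{1-E^{-1}}h\,\bar q-\mu h(F-1)(q-E^{-1}\tilde q).
\end{equation*}
Here $q-E^{-1}\tilde q=O_1(h+\tau)$ by \eqref{rough0}, and $\mu h(F-1)=O_1(\tau^2)$ by \eqref{F}.
Hence
\begin{equation}\label{b}
 b=-\iu\tau\,\frac{1-E^{-1}}h\,\bar q+O_1(\delta)=O_1(\tau),
\end{equation}
and likewise $c=O_1(\tau)$.
At $w=1$ the determinant gives $ad-bc=F$, so that
\begin{equation*}
 (a+d)^2=4F+4bc+(d-a)^2=4+O_1(\tau^2+h\tau).
\end{equation*}
Since $a+d+2=4+O_1(\tau)$ is invertible, we conclude that
\begin{equation}\label{apd}
 a+d=2+O_1(\tau^2+h\tau).
\end{equation}

\textit{Consistency.}
At $w=1$, the $(1,2)$ entry of the first identity in \eqref{W} is $\tilde q\,Ed-qa=-(E-1)b/h$.
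With \eqref{b} it takes the form
\begin{equation}\label{twolevel}
 (\tilde q-q)\,\frac{Ed+a}2+\bar q\,(Ed-a)=\iu\tau D^2\bar q+O_0(\delta).
\end{equation}
By \eqref{rough} and \eqref{apd}, $Ed+a=(a+d)+(E-1)d=2+O_0(\tau^2+h\tau)$.
In view of \eqref{rough0}, the first term of \eqref{twolevel} is therefore $\tilde q-q+O_0(\delta)$.
For the second term, \eqref{dma} and \eqref{apd} give
\begin{align*}
 Ed-a&=\tfrac12(E+1)(d-a)+\tfrac12(E-1)(a+d)\\
 &=-\frac{\iu\tau}2\bigl[4\bar q\bar r+h^2(\bar rD^2\bar q+\bar qD^2\bar r)\bigr]+O_0(\delta)
 =-2\iu\tau\bar q\bar r+O_0(\delta).
\end{align*}
This proves the first of the relations
\begin{equation}\label{midpoint}
 \tilde q-q=\iu\tau(D^2\bar q+2\bar q^2\bar r)+O_0(\delta),\qquad
 \tilde r-r=-\iu\tau(D^2\bar r+2\bar r^2\bar q)+O_0(\delta).
\end{equation}
The second follows by applying the first to $\mathcal CU$.
Thus, on smooth data, $S$ satisfies the midpoint scheme used in Ref.~\cite{Source} up to a residual of the same order as the truncation error of that scheme.

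\textit{Global error.}
Let $(q,r)\in C([0,T];H^7(\mathbb R))$ solve \eqref{akns}, and let $U(t)$ denote its samples.
Take $K=1+\sup_t\|U(t)\|_3$, which is bounded uniformly in $h$.
From now on $C$ may depend on $T$ and on the norm of the solution in this space.

By the equation, $\partial_t^k(q,r)$ is bounded in $H^{7-2k}$ for $k\le3$.
The trapezoidal rule on $[t_n,t_{n+1}]$ therefore has error $O_0(\tau^3)$.
Replacing $\partial_x^2$ by $D^2$ adds $O_0(h^2\tau)$.
Replacing the average of the cubic term by the cubic term of the averages adds $O_0(\tau^3)$.
Hence \eqref{midpoint} also holds with $U(t_n)$ and $U(t_{n+1})$ in place of $U$ and $SU$.

Subtract this version of \eqref{midpoint} from the one for $U(t_n)$ and $SU(t_n)$.
The operators $(1\mp\iu\tau D^2/2)^{-1}$ have norm at most one, and the cubic term is Lipschitz on bounded sets.
The local error $\ell=\|SU(t_n)-U(t_{n+1})\|_0$ thus obeys $\ell\le C\tau\ell+C\delta$, and so $\ell\le C\delta$ for small $\tau$.

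Finally, let $\varepsilon_n=\|U^n-U(t_n)\|_0$.
As long as $\varepsilon_n\le1$ we have $\|U^n\|_0\le K$, and \eqref{stability} gives
\begin{equation*}
 \varepsilon_{n+1}\le(1+C\tau)\varepsilon_n+C\tau(h^2+\tau^2).
\end{equation*}
If $\tau$ and $\varepsilon_0$ are small, induction yields $\varepsilon_n\le C(\varepsilon_0+h^2+\tau^2)\le1$ for all $t_n\le T$.
In particular, the hypothesis of Theorem~\ref{thm:exact} holds once $K^2\tau\le c_0$.
We have proved the following.

\begin{theorem}\label{thm:conv}
Let $q\in C([0,T];H^7(\mathbb R))$ solve the NNLS equation \eqref{nnls}, and put $r(x,t)=q^*(-x,t)$.
There are constants $\eta,C>0$, depending only on $T$ and on the norm of $q$ in this space, with the following property.
Let $h^2\le\tau\le\eta$, and let $U^0$ have finite support and satisfy $\varepsilon_0=\|U^0-U(0)\|_0\le\eta$.
Then, for every $J\ge1$, the algorithm of Section~III is well defined for $t_n\le T$, and
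\begin{equation}\label{error}
 \max_{t_n\le T}\ \max_{|j|\le J}\bigl|q_j^n-q(x_j,t_n)\bigr|\le C\,(h^2+\tau^2+\varepsilon_0).
\end{equation}
The same holds for every solution of \eqref{akns} in $C([0,T];H^7(\mathbb R))$, in particular for the focusing and defocusing cubic equations.
\end{theorem}

If the initial datum is supported in $[-L,L]$ and $Jh\ge L$, we take $U^0=U(0)$.
Then $\varepsilon_0=0$, and all boundary polynomials start from $\ee$.
Data with tails, such as solitons, enter through \eqref{init}, and $\varepsilon_0$ can be made arbitrarily small without increasing $J$.
Solutions of Eq.~\eqref{nnls} can blow up even from small data \cite{Genoud}, so a restriction on $T$ is unavoidable.
Theorem~\ref{thm:conv} covers every $T$ below the maximal time of existence in $H^7$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fast evaluation of the transparent boundary conditions}

We count the arithmetic operations for data supported in $|j|\le J$.
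Expand $\psi^\pm=\sum_k\psi^\pm_{(k)}y^k$ with $y=w-\alpha$, and expand $\chi^\pm$ in powers of $y=w-\alpha^*$.
Then \eqref{tbc} uses only constant coefficients, and \eqref{memory} becomes the two-term recurrence
\begin{equation*}
 \psi^+_{(k)}\leftarrow G_{J+1}(\alpha)\,\psi^+_{(k+1)}+(\partial_wG_{J+1})\,\psi^+_{(k)},\qquad
 \psi^-_{(k)}\leftarrow\hat G_{-J}(\alpha)\,\psi^-_{(k)}+(\partial_w\hat G_{-J})\,\psi^-_{(k-1)},
\end{equation*}
together with its $\sharp$ counterpart.
The first update does not raise the degree, and the second raises it by at most one.
Each vector undergoes one update of each kind per time step.
Step $n$ therefore costs $O(J+n)$ operations, as for a linear convolution condition.

The total cost can be reduced by the divide-and-conquer idea behind fast convolution solvers \cite{HLS} and the superfast Schur algorithm \cite{AG}.
Follow one of the four vectors, say $\phi$, through $k$ half steps, ignoring the exchange of labels.
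It is transformed into $y^{-m}\Pi\phi$, where $m\le k$ and $\Pi$ is a product of $k$ matrices of degree at most one.
We claim that the interior values during these half steps and the four products $\Pi$ can be computed from the current interior values and the four vectors modulo $y^k$.

For $k=1$ this follows from \eqref{tbc}, at cost $O(J)$.
For $k>1$, write $k=k_1+k_2$ with $k_1=\lceil k/2\rceil$ and perform the first $k_1$ half steps recursively.
They involve $m\le k_1$ divisions by $y$.
Hence $y^{-m}\Pi\phi$ modulo $y^{k_2}$ is determined by $\phi$ modulo $y^k$.
Compute it for each vector, perform the remaining $k_2$ half steps recursively, and multiply the matrix products of the two parts.
This proves the claim.

Apart from the two recursive calls, we have used a bounded number of products of polynomials of degree at most $k$.
With the fast Fourier transform they cost $O(k\log k)$.
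Each of the $O(\log N)$ levels of the recursion for $k=2N$ thus costs $O(N\log N)$, and its $2N$ leaves cost $O(J)$ each.
The lengths of the polynomials held at any moment form a geometric sequence, so their total size is $O(N)$.

\begin{theorem}\label{thm:cost}
In the setting of Theorem~\ref{thm:exact}, let $U^0$ be supported in $|j|\le J$ and let $N\ge2$.
Then the values $U_j^n$ for $|j|\le J$ and $n\le N$ can be computed exactly with $O(JN+N\log^2N)$ arithmetic operations and $O(J+N)$ working storage.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}

We have obtained TBCs for a fully discrete NNLS equation that cause no reflection at any amplitude, provided the time step is small enough.
The resulting method needs no nonlinear iteration and preserves the PT reduction.
It converges at second order to the whole-line solution, and its boundary work is $O(\log^2N)$ per step on average.
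This carries the exact discrete TBCs of the linear theory over to the nonlocal and local cubic equations.

The construction relies on integrability, and the conditions are exact for the interior scheme \eqref{scheme}, not for the midpoint scheme.
Our error constant may grow exponentially with $T$.
All statements refer to exact arithmetic: we have not analyzed rounding errors, which depend on the basis used for the boundary polynomials, and we report no simulations.
Natural next problems are a floating-point analysis and an extension to the semi-infinite leads of PT-symmetric networks \cite{Networks}.

\begin{thebibliography}{99}

\bibitem{Review} X.~Antoine, A.~Arnold, C.~Besse, M.~Ehrhardt and A.~Sch\"adle, Commun. Comput. Phys. \textbf{4}, 729 (2008).

\bibitem{Lattice} M.E.~Akramov, J.R.~Yusupov, M.~Ehrhardt and D.U.~Matrasulov, \textit{Transparent boundary conditions for the spatially discrete Schr\"odinger equation: Reflectionless quantum transport in 1D lattices}, arXiv:2608.05338.

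\bibitem{Arnold} A.~Arnold, VLSI Design \textbf{6}, 313 (1998).

\bibitem{EA} M.~Ehrhardt and A.~Arnold, Riv. Mat. Univ. Parma (6) \textbf{4}, 57 (2001).

\bibitem{ABD} X.~Antoine, C.~Besse and S.~Descombes, SIAM J. Numer. Anal. \textbf{43}, 2272 (2006).

\bibitem{Szeftel} J.~Szeftel, Numer. Math. \textbf{104}, 103 (2006).

\bibitem{ZE} A.~Zisowsky and M.~Ehrhardt, Math. Comput. Modelling \textbf{47}, 1264 (2008).

\bibitem{BFS} A.~Boutet de Monvel, A.S.~Fokas and D.~Shepelsky, Lett. Math. Phys. \textbf{65}, 199 (2003).

\bibitem{Zheng} C.~Zheng, J. Comput. Phys. \textbf{215}, 552 (2006).

\bibitem{XF} B.~Xia and A.S.~Fokas, \textit{Initial-boundary value problems associated with the Ablowitz--Ladik system}, arXiv:1703.01687.

\bibitem{AM2013} M.J.~Ablowitz and Z.H.~Musslimani, Phys. Rev. Lett. \textbf{110}, 064105 (2013).

\bibitem{Source} M.E.~Akramov, J.R.~Yusupov, M.~Ehrhardt, H.~Susanto and D.U.~Matrasulov, \textit{Transparent boundary conditions for the nonlocal nonlinear Schr\"odinger equation: A model for reflectionless propagation of PT-symmetric solitons}, arXiv:2209.09550.

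\bibitem{Duran} A.~Dur\'an and J.M.~Sanz-Serna, IMA J. Numer. Anal. \textbf{20}, 235 (2000).

\bibitem{Networks} M.E.~Akramov, J.R.~Yusupov, M.~Ehrhardt, H.~Susanto and D.U.~Matrasulov, \textit{Transparent PT-symmetric nonlinear networks}, arXiv:2408.03709.

\bibitem{AL} M.J.~Ablowitz and J.F.~Ladik, Stud. Appl. Math. \textbf{55}, 213 (1976).

\bibitem{TA} T.R.~Taha and M.J.~Ablowitz, J. Comput. Phys. \textbf{55}, 203 (1984).

\bibitem{AM2014} M.J.~Ablowitz and Z.H.~Musslimani, Phys. Rev. E \textbf{90}, 032912 (2014).

\bibitem{Suris} Yu.B.~Suris, Inverse Problems \textbf{13}, 1121 (1997); arXiv:solv-int/9701010.

\bibitem{Tsuchida} T.~Tsuchida, \textit{A systematic method for constructing time discretizations of integrable lattice systems: local equations of motion}, arXiv:0906.3155.

\bibitem{Zullo} F.~Zullo, \textit{On an integrable discretisation of the Ablowitz--Ladik hierarchy}, arXiv:1303.1639.

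\bibitem{Sakhnovich} A.L.~Sakhnovich, SIGMA \textbf{12}, 001 (2016).

\bibitem{BG} R.V.~Bessonov and P.V.~Gubkin, \textit{Stability of Schur's iterates and fast solution of the discrete integrable NLS}, arXiv:2402.02434.

\bibitem{Genoud} F.~Genoud, C. R. Math. Acad. Sci. Paris \textbf{355}, 299 (2017).

\bibitem{HLS} E.~Hairer, C.~Lubich and M.~Schlichte, SIAM J. Sci. Stat. Comput. \textbf{6}, 532 (1985).

\bibitem{AG} G.S.~Ammar and W.B.~Gragg, SIAM J. Matrix Anal. Appl. \textbf{9}, 61 (1988).

\end{thebibliography}

\end{document}
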